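\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm_five}}
\newtheorem*{thmB}{Theorem~\ref{thm_class}}
\newtheorem*{thmC}{Theorem~\ref{thm_dual}}
\newtheorem*{thmD}{Theorem~\ref{thm_compare}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Kobayashi Curves with New Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

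\begin{document}
\maketitle

\begin{abstract}
Apart from twisted diagonals, the known Kobayashi curves on Hilbert modular surfaces are twists of Teichm\"uller curves. We construct Kobayashi curves without any flat surface, by mapping a hyperbolic quadrilateral conformally onto a slit copy of its Galois conjugate. Their Lyapunov exponents include $\frac1{13}$, $\frac2{11}$, $\frac5{17}$, $\frac37$ and $\frac5{11}$. The last two are not attained in any of the published families of Teichm\"uller curves. We also prove two classification theorems. Exactly $37$ quadrilaterals with two opposite ideal vertices yield Kobayashi curves other than twisted diagonals. The non-arithmetic lattices of signature $(0;e,\infty,\infty,\infty)$ which yield Kobayashi curves correspond bijectively to Takeuchi's \emph{arithmetic} groups of signature $(1;e)$ over quadratic fields.
\end{abstract}

\tableofcontents

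\section{Introduction}

Let $K$ be the real quadratic field of discriminant $D$, with ring of integers $\OD$ and Galois conjugation $\sigma$, and let $X_D=\HH\times\HH^-/\SL_2(\OD)$ be its Hilbert modular surface. A \textbf{Kobayashi curve} on $X_D$ is an algebraic curve which lifts to the graph $z\mapsto(z,\varphi(z))$ of a holomorphic function. These are the algebraic geodesics of the Kobayashi metric. The stabilizer $\Gamma$ of the graph is a lattice in $\SL_2(\RR)$, and $\varphi$ is called its \textbf{modular embedding}. The basic invariant of the curve is the \textbf{Lyapunov exponent} $\lambda_2\in(0,1]$, the average factor by which $\varphi$ multiplies hyperbolic area.

\paragraph{Known Kobayashi curves.} If $\varphi$ is a M\"obius transformation, the curve is a twisted diagonal and $\lambda_2=1$. Every Teichm\"uller curve with quadratic trace field gives a Kobayashi curve as well \cite{McM03,Mol06}. C.~Wei\ss\ \cite{Wei} studied the \textbf{twists} $(Mz,M^\sigma\varphi(z))$ of such a curve by matrices $M\in\mathrm{GL}_2^+(K)$. He showed that twisting preserves $\lambda_2$, and deduced that the Prym curves, with exponents $\frac15$ and $\frac17$, are not twists of the Weierstrass curves in genus two, with exponent $\frac13$. He expected further Kobayashi curves to exist.

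M.~M\"oller and D.~Zagier \cite{MZ} record the values $1,\frac12,\frac13,\frac15,\frac17$. Two more infinite families of Teichm\"uller curves were found later \cite{MMW,EMMW}, and the exponents of the gothic family accumulate at $\frac3{13}$ \cite{MT}. Triangle groups have modular embeddings \cite{CW}, but those with a cusp are commensurable to Veech groups \cite{BM}. So, to our knowledge, every Kobayashi curve on $X_D$ in the literature is a twisted diagonal or a twisted Teichm\"uller curve. This suggests three questions.
\begin{itemize}
\item[(1)] Is there another source of Kobayashi curves on $X_D$?
\item[(2)] Which Lyapunov exponents occur?
\item[(3)] Can one list all Kobayashi curves of a given shape?
\end{itemize}

\paragraph{Statement of main results.} For $a,b\in\{2,3,\dots,\infty\}$ put
\[p=2+2\cos(\pi/a),\qquad q=2+2\cos(\pi/b).\]
Up to isometry, every hyperbolic quadrilateral with successive angles $0,\frac\pi a,0,\frac\pi b$ is of the form
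\[P(a,b;u)=\{z\in\HH:\ -p/2\le\Real z\le u/2,\ \ |z+1|\ge1,\ \ |z-u/q|\ge u/q\}\]
with $u>0$. Let $\Gamma(a,b;u)$ be the orientation-preserving subgroup of its reflection group.

\begin{thmA}
The following groups are conjugate into $\SL_2(\OD)$ and have a modular embedding. They define Kobayashi curves on $X_D$ with the exponents shown.
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(a,b)$&$(2,5)$&$(3,5)$&$(3,4)$&$(\infty,4)$&$(\infty,6)$\\\hline
$u$&$\frac{\sqrt5-1}2$&$\frac{\sqrt5-1}2$&$\sqrt2-1$&$\sqrt2$&$\sqrt3+1$\\\hline
$D$&$5$&$5$&$8$&$8$&$12$\\\hline
$\lambda_2$&$1/13$&$2/11$&$5/17$&$3/7$&$5/11$\\\hline
\end{tabular}
\end{center}
\end{thmA}

For a triangle group, the modular embedding is the Riemann map from the triangle onto its Galois conjugate. For a quadrilateral there is an obstruction, since the conformal moduli must agree. Our quadrilaterals avoid it because their conjugates are not convex. One can cut a slit into the conjugate from its reflex vertex, and the length of the slit adjusts the modulus to any value. The existence of $\varphi$ then follows from an inequality. It turns out that this accounts for all examples of this shape, except for three symmetric ones.

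\begin{thmB}
Suppose that $\Gamma(a,b;u)$ has quadratic invariant trace field $K$. It has a modular embedding if and only if $u$ and $pq/u$ are algebraic integers and either
\begin{itemize}
\item[(i)] $-u^\sigma$ lies strictly between $p^\sigma$ and $q^\sigma$, or
\item[(ii)] $a=b\in\{4,5,6\}$ and $u=p$.
\end{itemize}
Up to isometry there are exactly $37$ such quadrilaterals.
\end{thmB}

The second classification assumes no reflection symmetry. Lattices of signature $(0;e,\infty,\infty,\infty)$ and cocompact lattices of signature $(1;e)$ are parametrized by the same cubic equation. We call two groups with the same parameters \textbf{dual}. The arithmetic groups of signature $(1;e)$ are finite in number and were listed by K.~Takeuchi \cite{Tak}.

\begin{thmC}
Let $\Delta$ be a lattice of signature $(1;e)$ and let $\Gamma$ be its dual. Both have the same invariant trace field $K$.
\begin{itemize}
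\item[(i)] If $\Delta$ is arithmetic, then $\Gamma$ has a modular embedding.
\item[(ii)] If $\Gamma$ has a modular embedding, and if $[K:\QQ]\le2$ or $e\le3$, then $\Delta$ is arithmetic.
\end{itemize}
\end{thmC}

Thus compact Shimura curves produce non-compact Kobayashi curves. The genus two Teichm\"uller curves of discriminants $13$ and $17$ are among the curves obtained in this way.

\paragraph{Comparison to Teichm\"uller curves.} We use the list of primitive Teichm\"uller curves in C.~McMullen's survey \cite{McM23}. It consists of the Weierstrass curves in genus $2$, $3$ and $4$, the two families of \cite{MMW,EMMW}, and curves uniformized by groups commensurable to triangle groups.

\begin{thmD}
The curves with $\lambda_2=\frac37$ and $\lambda_2=\frac5{11}$ are neither twisted diagonals nor twists of any Teichm\"uller curve on this list. None of the five curves in Theorem~\ref{thm_five} is a twist of a Weierstrass curve or of a curve uniformized by a triangle group.
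\end{thmD}

We do \emph{not} prove that these curves differ from the twists of every Teichm\"uller curve of every genus. That would require an obstruction to being commensurable with a Veech group which is uniform in the genus, and we have none. The question whether all Kobayashi curves are twists of diagonals or of Teichm\"uller curves therefore remains open in its strongest form.

\paragraph{Relation to earlier work.} The reflection argument in Section~\ref{sec_slit} is that of P.~Cohen and J.~Wolfart \cite{CW}. For certain families of compact quadrilaterals, P.~Schmutz Schaller and J.~Wolfart \cite{SW} and S.~Ricker \cite{Ric} proved that only the arithmetic members have modular embeddings. M.~Stover \cite{Sto} found cocompact examples unrelated to triangle groups; they do not lie on Hilbert modular surfaces.

The fact that some representations admit an equivariant holomorphic map for \emph{every} complex structure is due to B.~Deroin and N.~Tholozan \cite{DT}. Our slit construction is an elementary instance of it, and Theorem~\ref{thm_dual}(i) uses their theorem. Slits are used to vary the modulus of a circular quadrilateral in \cite{EG}. The duality of Section~\ref{sec_dual} is classical on the level of differential equations, where it is Halphen's transform of the Lam\'e equation \cite{CC,Rei}. What we add is its connection with modular embeddings, the examples, and the two classifications.

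\paragraph{Structure of the paper.} Section~\ref{sec_back} collects background. Section~\ref{sec_slit} constructs the modular embeddings, and Section~\ref{sec_class} classifies the quadrilaterals. Section~\ref{sec_dual} treats the duality with arithmetic groups. Section~\ref{sec_rev} compares the new curves with Teichm\"uller curves.

\section{Background}\label{sec_back}

This section fixes notation and states the results which we quote.

\subsection{Modular Embeddings}

Let $\Gamma\subset\PSL_2(\RR)$ be a lattice with cusps. Its \textbf{invariant trace field} $K$ is generated by the numbers $\tr^2\gamma$ and is a commensurability invariant. If three cusps lie in $\mathbb P^1(\QQ)$, then all cusps lie in $\mathbb P^1(K)$ and $\Gamma\subset\PGL_2(K)$. In this position, the traces of $\Gamma$ are algebraic integers if and only if a subgroup of finite index lies in $\SL_2(\mathcal O_K)$; see \cite{MR}.

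We say that $\Gamma$ \textbf{has a modular embedding} if $K$ is a totally real number field, the traces are algebraic integers, and for every embedding $\sigma:K\to\RR$ there is a holomorphic map $\varphi$ from $\HH$ to $\HH$ or $\HH^-$ with
\[\varphi(\gamma z)=\gamma^\sigma\varphi(z)\]
for all $\gamma$ in a subgroup $\Gamma_0$ of finite index. The corresponding exponent is
\begin{equation}\label{eq_lambda}
\lambda_\sigma=\frac1{\operatorname{area}(\HH/\Gamma_0)}\int_{\HH/\Gamma_0}\frac{|\varphi'(z)|^2}{(\operatorname{Im}\varphi(z))^2}\,dx\,dy .
\end{equation}
If $K$ is quadratic and $\sigma\neq\mathrm{id}$, we write $\lambda_2=\lambda_\sigma$. After multiplying $z$ by a positive element of $K$ of negative norm if necessary, the graph of $\varphi$ projects to a Kobayashi curve on $X_D$. The number $\lambda_2$ is unchanged by twists and by passing to finite index. For a Teichm\"uller curve it is the Lyapunov exponent of the conjugate part of the cohomology \cite[\S1]{MZ}.

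Call a parabolic element \textbf{positive} if it is conjugate in $\SL_2(\RR)$ to $z\mapsto z+1$. The following necessary conditions are well known \cite{SW,MZ}.

\begin{lem}\label{lem_nec}
Suppose that $\Gamma$ has a modular embedding, and let $\sigma\neq\mathrm{id}$.
\begin{itemize}
\item[(i)] We have $\lambda_\sigma<1$, and $(\tr^2\gamma)^\sigma<\tr^2\gamma$ for every hyperbolic $\gamma\in\Gamma$.
\item[(ii)] If $T_1,T_2\in\Gamma$ are positive parabolic matrices of trace $2$ with distinct fixed points, then $(2-\tr T_1T_2)^\sigma>0$.
\end{itemize}
\end{lem}

\begin{proof}
If $\varphi$ were a M\"obius transformation, $\sigma$ would fix $\tr^2\gamma$ for all $\gamma\in\Gamma_0$, and hence fix $K$. So $\varphi$ strictly decreases distances by the Schwarz lemma. This gives (i), after replacing $\gamma$ by a power in $\Gamma_0$.

If $\varphi:\HH\to\HH$ satisfies $\varphi(z+\alpha)=\varphi(z)+\alpha'$ with $\alpha>0$ and $\alpha'\ne0$, then $\alpha'>0$ \cite[Proposition~1.1]{MZ}. Hence $T_1^\sigma,T_2^\sigma$ are both positive, or their inverses are. The product of two such matrices with distinct fixed points has trace less than $2$.
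\end{proof}

\subsection{Translation Numbers}\label{sec_rot}

This subsection is needed only in Section~\ref{sec_dual}. Identify $\partial\HH$ with $\RR/\ZZ$. A positive parabolic $T$ has a unique lift $\widetilde T$ to $\RR$ with $\xi\le\widetilde T\xi<\xi+1$ for all $\xi$. An elliptic element of the universal cover of $\SL_2(\RR)$ with translation number $t$ has trace $2\cos\pi t$.

Let $\Lambda=\langle c_1,c_2,c_3\mid(c_1c_2c_3)^e\rangle$ be a lattice of signature $(0;e,\infty,\infty,\infty)$ with canonical generators, where the $c_i$ are positive parabolic. Let $\rho:\Lambda\to\PSL_2(\RR)$ be a non-abelian representation such that the $T_i=\rho(c_i)$ are positive parabolic and $T_1T_2T_3$ is elliptic. Write $t(\rho)$ for the translation number of $\widetilde T_1\widetilde T_2\widetilde T_3$.

\begin{thm}\label{thm_quote}
\begin{itemize}
\item[(a)] {\rm(Burger, Iozzi, Wienhard \cite{BIW})} The Toledo invariant of $\rho$ is $t(\rho)$. Thus, if $\varphi:\HH\to\HH$ is holomorphic and equivariant for a subgroup of finite index, the ratio \eqref{eq_lambda} equals $t(\rho)/(2-\frac1e)$. Moreover, $t(\rho)=2-\frac1e$ if and only if $\rho$ is a Fuchsian representation onto a lattice of the same signature.
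\item[(b)] {\rm(Deroin, Tholozan \cite{DT})} If $t(\rho)<1$, there is a $\rho$-equivariant holomorphic map $\HH\to\HH$.
\end{itemize}
\end{thm}

Part (a) combines the rotation number formula for the Toledo invariant with the description of maximal representations \cite[Theorems~12 and~3]{BIW}. For (b), let $E=(T_1T_2T_3)^{-1}$ and choose its lift with translation number $1-t(\rho)\in(0,1)$. Then $\widetilde T_1\widetilde T_2\widetilde T_3\widetilde E$ is one full turn. So the mirror image of $\rho$ has relative Euler class $3$ on the four-punctured sphere, that is, it is supra-maximal. The geometrization theorem of \cite{DT} gives an equivariant holomorphic map for every complex structure. It is defined away from the elliptic fixed points of $\Lambda$, and extends over them by Riemann's removable singularity theorem.

\section{Quadrilaterals and Slits}\label{sec_slit}

In this section we construct the modular embeddings. Only the Riemann mapping theorem and the reflection principle are needed.

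\subsection{The Reflection Group}

Write $P=P(a,b;u)$, $\Gamma=\Gamma(a,b;u)$ and $v=pq/u$. The sides of $P$, in counterclockwise order, lie on the geodesics
\[\ell_1:\Real z=-\tfrac p2,\quad\ \ell_2:|z+1|=1,\quad\ \ell_3:|z-\tfrac uq|=|\tfrac uq|,\quad\ \ell_4:\Real z=\tfrac u2 .\]
The area of $P$ is $\pi(2-\frac1a-\frac1b)$. The reflection in $\ell_i$ is $z\mapsto R_i\bar z$, where
\[R_1=\mat{-1}{-p}01,\ \ R_2=\mat{-1}011,\ \ R_3=\mat{-1}0{-q/u}1,\ \ R_4=\mat{-1}u01 .\]
We have
\begin{equation}\label{eq_traces}
\begin{gathered}
\tr R_2R_4=u+2,\qquad \tr R_1R_3=v+2,\\
R_4R_1=\mat1{p+u}01,\qquad R_2R_3=\mat10{-1-q/u}1 .
\end{gathered}
\end{equation}
The maps $z\mapsto-(q/u)\bar z$ and $z\mapsto p/\bar z$ give isometries
\begin{equation}\label{eq_sym}
P(a,b;u)\cong P(b,a;v),\qquad P(a,b;u)\cong P(a,b;v).
\end{equation}

\begin{lem}\label{lem_int}
The invariant trace field of $\Gamma$ is $K=\QQ(p,q,u)$. The traces of $\Gamma$ are algebraic integers if and only if $u$ and $v$ are.
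\end{lem}

\begin{proof}
The points $0$, $\infty$, $-1=R_2\infty$, $-p=R_10$, $u=R_40$ and $u/q=R_3\infty$ are cusps. So $p,q,u\in K$. Conversely, $\Gamma\subset\PGL_2(\QQ(p,q,u))$.

Integrality of $u$ and $v$ is necessary by \eqref{eq_traces}. If it holds, let $\mathfrak b$ be the ideal $(p,u)$. Then $1$ and $q/u$ lie in $\mathfrak b^{-1}$. So all $R_i$ lie in the order of matrices with integral diagonal, upper right entry in $\mathfrak b$ and lower left entry in $\mathfrak b^{-1}$.
\end{proof}

\subsection{The Slit Construction}

Let $\sigma$ be a real embedding of $K$. Put $p'=p^\sigma$, $q'=q^\sigma$ and $t=-u^\sigma$. Define $\vartheta_a,\vartheta_b\in[0,1)$ by
\[p'=2+2\cos\pi\vartheta_a,\qquad q'=2+2\cos\pi\vartheta_b .\]

\begin{prop}\label{prop_slit}
If $q'<t<p'$, there is a holomorphic map $\varphi:\HH\to\HH$ with $\varphi(\gamma z)=\gamma^\sigma\varphi(z)$ for all $\gamma\in\Gamma$, and
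\[\lambda_\sigma=\frac{\vartheta_b-\vartheta_a}{2-\frac1a-\frac1b}.\]
\end{prop}

\begin{proof}
The matrices $R_i^\sigma$ are the reflections in the geodesics
\[\ell_1':\Real z=-\tfrac{p'}2,\quad\ \ell_2':|z+1|=1,\quad\ \ell_3':|z+\tfrac t{q'}|=\tfrac t{q'},\quad\ \ell_4':\Real z=-\tfrac t2 .\]
Recall that $0<q'<t<p'\le4$. The two semicircles are tangent at $0$, and $\ell_3'$ is the outer one because $t>q'$. The line $\ell_4'$ lies strictly between $\ell_1'$ and $0$. It meets both semicircles in $\HH$ because $t<4$. The line $\ell_1'$ meets $\ell_3'$ in $\HH$ because $p'q'<4t$. Let $A$ be the point where $\ell_1'$ meets $\ell_2'$; it is ideal exactly when $a=\infty$. Let $B=\ell_3'\cap\ell_4'$.

\emph{Step 1: the conjugate quadrilateral.} Consider
\[\Omega=\{z\in\HH:-\tfrac{p'}2<\Real z<0,\ |z+1|>1\}\smallsetminus\{\Real z\ge-\tfrac t2,\ |z+\tfrac t{q'}|\ge\tfrac t{q'}\}.\]
This is a Jordan domain. Counterclockwise, its boundary runs from $\infty$ down $\ell_1'$ to $A$, along $\ell_2'$ to $0$, back along $\ell_3'$ to $B$, and up $\ell_4'$ to $\infty$. The angle at $B$ exceeds $\pi$.

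On a semicircle of radius $r$, the form $dx/y$ measures the angle at the centre. The arc of $\ell_2'$ from $A$ to $0$ subtends the angle $\pi(1-\vartheta_a)$. The arc of $\ell_3'$ from $B$ to $0$ subtends $\pi(1-\vartheta_b)$. Hence the hyperbolic area of $\Omega$ is $\pi(\vartheta_b-\vartheta_a)$.

\emph{Step 2: the slits.} Both sides at $B$ can be continued into $\Omega$. The continuation $S_+$ of $\ell_3'$ ends at an interior point of the first side. The continuation $S_-$ of $\ell_4'$ ends at an interior point of the second side.

For $-1<\tau<1$ let $\Omega_\tau$ be $\Omega$ slit from $B$ along the fraction $|\tau|$ of $S_+$ if $\tau\ge0$, and of $S_-$ if $\tau\le0$. We regard $\Omega_\tau$ as a quadrilateral. Both banks of the slit belong to the third side if $\tau>0$, and to the fourth side if $\tau<0$. So the vertices are $\infty$, $A$, $0$ and one of the prime ends over $B$. In all cases the $i$-th side lies on $\ell_i'$.

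Let $M(\tau)$ be the extremal distance between the first and third sides of $\Omega_\tau$. We claim that $M$ is continuous. Apply a M\"obius transformation to make $\Omega$ bounded, and normalize the Riemann maps of the $\Omega_\tau$ at a point off $S_+\cup S_-$. For $\tau$ in a compact interval the complements are uniformly locally connected. Hence the Riemann maps depend continuously on $\tau$ in the uniform norm on the closed disc \cite[Corollary~2.4]{Pom}. The points $\infty$, $A$ and $0$ have unique preimages, which therefore vary continuously. For $\tau\ne0$ the two preimages of $B$ are separated by the preimage of the tip of the slit, so they vary continuously too. As $\tau\to0$ both tend to the unique preimage of $B$. This proves the claim.

Suppose that the tip of the slit is at a small distance $\delta$ from the endpoint of $S_+$. Circular arcs about this endpoint, with radii between $\delta$ and a fixed $r_0$, join the first side to the third inside $\Omega_\tau$. So $M(\tau)\le\pi/\log(r_0/\delta)$, and $M(\tau)\to0$ as $\tau\to1$. In the same way, the extremal distance $1/M(\tau)$ between the second and fourth sides tends to $0$ as $\tau\to-1$.

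Thus $M$ takes every positive value. For some $\tau$ there is a conformal map $f$ from the interior of $P$ onto $\Omega_\tau$ which respects the four sides.

\emph{Step 3: reflection.} For $g$ in the reflection group of $P$ and $z\in P$, set $\varphi(gz)=g^\sigma f(z)$. The stabilizer of $z$ is generated by the reflections in the sides containing $z$, and their conjugates fix $f(z)$. So $\varphi$ is well defined and continuous, with values in $\HH$. By the reflection principle it is holomorphic away from the vertices of the tessellation, and hence everywhere. It is equivariant by construction. Finally, $\lambda_\sigma$ is the area of $\Omega$ divided by the area of $P$.
\end{proof}

If $p'<t<q'$, we apply the proposition to $P(b,a;v)$, for which $-v^\sigma=p'q'/t$ also lies between $p'$ and $q'$. In either case
\begin{equation}\label{eq_formula}
\lambda_\sigma=\frac{|\vartheta_a-\vartheta_b|}{2-\frac1a-\frac1b}.
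\end{equation}
If $K$ is quadratic, then $a,b\in\{2,3,4,5,6,\infty\}$, and the nontrivial embedding gives the following values.
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$a$&$2$&$3$&$4$&$5$&$6$&$\infty$\\\hline
$p$&$2$&$3$&$2+\sqrt2$&$\frac{5+\sqrt5}2$&$2+\sqrt3$&$4$\\\hline
$\vartheta_a$&$1/2$&$1/3$&$3/4$&$3/5$&$5/6$&$0$\\\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm_five}
The five groups in the table of the introduction are conjugate into $\SL_2(\OD)$ and have a modular embedding. They define Kobayashi curves on $X_D$ with exponents $\frac1{13},\frac2{11},\frac5{17},\frac37,\frac5{11}$.
\end{thm}

\begin{proof}
In the five cases the triple $(q',t,p')$ is, to two decimals,
\begin{gather*}
(1.38,\,1.62,\,2),\quad(1.38,\,1.62,\,3),\quad(0.59,\,2.41,\,3),\\
(0.59,\,1.41,\,4),\quad(0.27,\,0.73,\,4).
\end{gather*}
So Proposition~\ref{prop_slit} applies and gives the stated exponents. In the first three cases $u$ is a unit, and in the last two it divides $p=4$. In the coordinate $z/u$ the reflections become
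\[\mat{-1}{-p/u}01,\quad\mat{-1}0u1,\quad\mat{-1}0{-q}1,\quad\mat{-1}101,\]
which have entries in $\OD$. Since $u^\sigma<0$, the map $z\mapsto(z/u,\varphi(z)/u^\sigma)$ takes values in $\HH\times\HH^-$ and defines the curve.
\end{proof}

\section{Classification of Quadrilaterals}\label{sec_class}

We now show that, over a quadratic field, a convex conjugate quadrilateral can have the right modulus only for reasons of symmetry. The conjugate of a trace differs from the trace by at least $\sqrt D$, and this leaves too little room.

\begin{thm}\label{thm_class}
Suppose that $\Gamma(a,b;u)$ has quadratic invariant trace field $K$. It has a modular embedding if and only if $u$ and $v=pq/u$ are algebraic integers and either
\begin{itemize}
\item[(i)] $-u^\sigma$ lies strictly between $p^\sigma$ and $q^\sigma$, or
\item[(ii)] $a=b\in\{4,5,6\}$ and $u=p$.
\end{itemize}
Up to isometry there are exactly $37$ such quadrilaterals. They are listed in Table~\ref{tab}.
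\end{thm}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|l|}\hline
$(a,b)$&$\lambda_2$&values of $u$ with $u\le v$\\\hline
$(3,2)$&$1/7$&$\sqrt2-1,\ \sqrt3-1,\ \frac{\sqrt{13}-1}2,\ \sqrt6$\\\hline
$(\infty,2)$&$1/3$&$\sqrt5-1,\ \sqrt2-1,\ 2\sqrt2,\ \sqrt3-1,$\\
&&$\frac{\sqrt{13}-3}2,\ \frac{\sqrt{17}-3}2,\ \frac{\sqrt{17}-1}2,\ \frac{\sqrt{33}-1}2$\\\hline
$(\infty,3)$&$1/5$&$\sqrt5-1,\ 2\sqrt3,\ \frac{\sqrt{13}-3}2,\ \frac{\sqrt{17}-3}2,\ \frac{\sqrt{21}-3}2,\ \sqrt7-1$\\\hline
$(2,4)$&$1/5$&$\sqrt2$\\\hline
$(3,4)$&$5/17$&$\sqrt2-1,\ \sqrt2$\\\hline
$(\infty,4)$&$3/7$&$\sqrt2-1,\ \sqrt2,\ 2\sqrt2$\\\hline
$(2,5)$&$1/13$&$\frac{\sqrt5-1}2$\\\hline
$(3,5)$&$2/11$&$\frac{\sqrt5-1}2,\ \sqrt5$\\\hline
$(\infty,5)$&$1/3$&$\frac{\sqrt5-1}2,\ \sqrt5-1,\ \sqrt5$\\\hline
$(2,6)$&$1/4$&$\sqrt3+1$\\\hline
$(3,6)$&$1/3$&$\sqrt3$\\\hline
$(\infty,6)$&$5/11$&$\sqrt3-1,\ \sqrt3+1$\\\hline
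$(4,4),(5,5),(6,6)$&$1/3,\ 1/2,\ 1/5$&$p$\\\hline
\end{tabular}
\caption{Quadrilaterals with quadratic trace field and a modular embedding.}\label{tab}
\end{table}

\begin{proof}
\emph{Sufficiency.} In case (i) use Lemma~\ref{lem_int} and Proposition~\ref{prop_slit}. In case (ii) the imaginary axis cuts $P$ into two triangles with angles $\frac\pi a,0,0$. So $\Gamma$ lies in a triangle group, which has a modular embedding \cite{CW} with $\lambda_2=(1-\vartheta_a)/(1-\frac1a)$.

\emph{Necessity.} By Lemma~\ref{lem_int}, $u$ and $v$ are integral. Note that $u^\sigma v^\sigma=p'q'>0$.

Suppose first that $u^\sigma=-t<0$. Apply Lemma~\ref{lem_nec}(ii) to the two parabolic matrices in \eqref{eq_traces}. This gives $(p'-t)(1-q'/t)>0$, which is condition (i).

Suppose now that $u^\sigma,v^\sigma>0$. By Lemma~\ref{lem_nec}(i) and \eqref{eq_traces} we have $u^\sigma<u$ and $v^\sigma<v$. Since $u-u^\sigma$ and $v-v^\sigma$ lie in $\ZZ\sqrt D$, we obtain
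\begin{equation}\label{eq_gap}
pq=uv\ge(u^\sigma+\sqrt D)(v^\sigma+\sqrt D)\ge\bigl(\sqrt{p'q'}+\sqrt D\bigr)^2 .
\end{equation}
In particular $p$ and $q$ are not both rational. By \eqref{eq_sym} we may assume that $q$ is irrational. Then $b=4,5,6$ and $D=8,5,12$ respectively, and in each case $q-q'=\sqrt D$.

If $p$ is rational, \eqref{eq_gap} says $\sqrt p\,(\sqrt q-\sqrt{q'})\ge q-q'$, that is, $p\ge(\sqrt q+\sqrt{q'})^2$. The right side is $4+2\sqrt2$, $5+2\sqrt5$ or $6$, whereas $p\le4$. So $p$ is irrational, and therefore $a=b$. Then both inequalities in \eqref{eq_gap} are equalities. This forces $u^\sigma=v^\sigma$, so $u=v=p$.

\emph{The list.} The numbers $u+2$ and $v+2$ are $2\cosh$ of the distances between opposite sides. So the unordered pairs $\{a,b\}$ and $\{u,v\}$ are isometry invariants, and by \eqref{eq_sym} they are a complete set. In case (i) we may thus assume $q'<p'$ and $u\le\sqrt{pq}$.

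Let $p$ and $q$ be rational. Put $n=u-t\in\ZZ$ and $m=ut\in\ZZ_{>0}$. The trace and norm of $v$ show that $v$ is integral exactly when $m$ divides both $pqn$ and $(pq)^2$. The conditions $q<t<p$ and $0<u\le\sqrt{pq}$ give $-p<n\le0$. They leave the following pairs $(n,m)$:
\begin{align*}
(p,q)=(3,2):&\quad(0,6),\ (-1,3),\ (-2,1),\ (-2,2);\\
(p,q)=(4,2):&\quad(0,8),\ (-1,4),\ (-1,8),\ (-2,1),\ (-2,2),\ (-2,4),\\
&\quad(-3,1),\ (-3,2);\\
(p,q)=(4,3):&\quad(0,12),\ (-2,4),\ (-2,6),\ (-3,1),\ (-3,2),\ (-3,3).
\end{align*}
These are the first $18$ entries of the table.

Let $q$ be irrational. Then $p\in\{2,3,4\}$ and $\OD$ has class number one. We must list the positive divisors $u$ of $pq$ with $q'<-u^\sigma<p$. Write $\epsilon$ for the fundamental unit.
\begin{itemize}
\item For $D=8$ we have $q=\sqrt2\,\epsilon$, and $3$ is inert.
\item For $D=5$ we have $q=\sqrt5\,\epsilon$, and $2$ and $3$ are inert.
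\item For $D=12$ we have $q=\epsilon$ and $2\epsilon=(1+\sqrt3)^2$, and $3$ is ramified.
\end{itemize}
For each ideal dividing $pq$, the conjugates of its positive generators of negative norm form a geometric progression, if there are any. Keeping the terms in the required range gives the next $16$ entries. The exponents come from \eqref{eq_formula}. Case (ii) supplies the last three entries.
\end{proof}

\section{Duality with Arithmetic Groups}\label{sec_dual}

The groups $\Gamma(\infty,e;u)$ have signature $(0;e,\infty,\infty,\infty)$. In this section we treat all lattices of this signature. We first define the duality and then translate arithmeticity of one group into a modular embedding of the other.

\subsection{Dual Groups}

Fix $e\ge2$ and put $s=2-2\cos(\pi/e)$. Consider real solutions of
\begin{equation}\label{eq_cubic}
X^2+Y^2+Z^2-XYZ=s .
\end{equation}
We write $x=X^2$, $y=Y^2$, $z=Z^2$ and $W=XYZ$. Equation \eqref{eq_cubic} is equivalent to
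\begin{equation}\label{eq_id}
(x-4)(y-4)=(2Z-XY)^2+4(4-s).
\end{equation}

A solution with $X,Y,Z>2$ determines a lattice $\Delta=\langle A,B\rangle$ of signature $(1;e)$, where $X,Y,Z$ are the traces of $A,B,AB$. Every such lattice arises in this way. Two solutions give groups conjugate in $\PGL_2(\RR)$ if and only if they are related by permutations and the move $Z\mapsto XY-Z$; see \cite{Tak}.

The invariant trace field of $\Delta$ is $K=\QQ(x,y,z,W)$, and its invariant quaternion algebra has Hilbert symbol $(x(x-4),\,xy(s-4))$ \cite[Chapter~3]{MR}. Using \eqref{eq_id} and $W^2=xyz$, we obtain Takeuchi's criterion: $\Delta$ is arithmetic if and only if $X,Y,Z$ are algebraic integers, $K$ is totally real, and
\begin{equation}\label{eq_arith}
0<x^\sigma,y^\sigma,z^\sigma<4\qquad\text{for all }\sigma\ne\mathrm{id}.
\end{equation}

To define the dual group, choose vectors $v_1,v_2,v_3\in\RR^2$ with
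\[v_2\wedge v_3=X,\qquad v_3\wedge v_1=Y,\qquad v_1\wedge v_2=Z,\]
and let $T_i$ be the positive parabolic $\xi\mapsto\xi+(v_i\wedge\xi)v_i$. In a suitable basis
\begin{equation}\label{eq_T}
T_1=\mat1101,\quad T_2=\mat10{-z}1,\quad T_3=\mat{1-W/z}{x/z}{-y}{1+W/z}.
\end{equation}
The trace of a word in the $T_i$ is $2$ plus an integral combination of cyclic products of the $v_i\wedge v_j$. It is therefore an integral polynomial in $x,y,z,W$. In particular
\begin{gather*}
\tr T_2T_3=2-x,\quad\tr T_3T_1=2-y,\quad\tr T_1T_2=2-z,\\
\tr T_1T_2T_3=2-x-y-z+W .
\end{gather*}

\begin{lem}\label{lem_rot}
Let $X,Y,Z$ be nonzero real numbers with $x+y+z-W=2-2\cos\pi\vartheta$, where $0<\vartheta<1$. Let $t$ be the translation number of $\widetilde T_1\widetilde T_2\widetilde T_3$. Then either $x,y,z<4$ and $t=\vartheta$, or $x,y,z>4$ and $t=2-\vartheta$.
\end{lem}

\begin{proof}
By \eqref{eq_id} and its permutations, $x-4$, $y-4$ and $z-4$ are nonzero and have the same sign. The product $T_1T_2T_3$ is elliptic with trace $2\cos\pi\vartheta$, so $t\equiv\pm\vartheta\pmod2$.

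The translation number of $\widetilde T_1\widetilde T_2^{\,r}$ is continuous and non-decreasing in $r\in[0,1]$. It starts at $0$, and the trace is $2-rz$. Hence the translation number of $\widetilde T_1\widetilde T_2$ lies in $(0,1)$ if $z<4$ and equals $1$ if $z>4$.

In the first case, the trace of $T_1T_2T_3^r$ is affine in $r$ and lies in $(-2,2)$ for $r=0$ and $r=1$. So this path consists of elliptic elements, and $0<t<1$. In the second case $1\le t\le2$, since $\widetilde T_3$ moves points forward by less than one turn.
\end{proof}

For a solution of \eqref{eq_cubic} with $X,Y,Z>2$, the lemma gives $t=2-\frac1e$. By Theorem~\ref{thm_quote}(a), $\Gamma=\langle T_1,T_2,T_3\rangle$ is a lattice of signature $(0;e,\infty,\infty,\infty)$. We call it the \textbf{dual} of $\Delta$. Its invariant trace field is again $K$. Conversely, the canonical generators of any lattice of this signature have $t=2-\frac1e$. After changing the signs of the $v_i$, they give a solution with $X,Y,Z>2$.

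Two canonical generating systems differ by half twists and a reflection. The half twist $(T_1,T_2,T_3)\mapsto(T_2,T_2^{-1}T_1T_2,T_3)$ replaces $(X,Y,Z)$ by $(XZ-Y,X,Z)$, and a reflection acts as a transposition. These generate the same moves as for $\Delta$. Hence duality is a bijection between the conjugacy classes, in $\PGL_2(\RR)$, of lattices of the two signatures.

\subsection{Modular Embeddings of Dual Groups}

For a real embedding $\sigma$ of $K$, define $\vartheta_\sigma\in(0,1)$ by $s^\sigma=2-2\cos\pi\vartheta_\sigma$.

\begin{thm}\label{thm_dual}
Let $\Delta$ be a lattice of signature $(1;e)$ and let $\Gamma$ be its dual. Both have the same invariant trace field $K$.
\begin{itemize}
\item[(i)] If $\Delta$ is arithmetic, then $\Gamma$ has a modular embedding, and $\lambda_\sigma=\vartheta_\sigma/(2-\frac1e)$ for $\sigma\ne\mathrm{id}$.
\item[(ii)] If $\Gamma$ has a modular embedding, and if $[K:\QQ]\le2$ or $e\le3$, then $\Delta$ is arithmetic.
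\end{itemize}
\end{thm}

\begin{proof}
Since $W=x+y+z-s$, each of the two groups has integral traces exactly when $x,y,z$ are algebraic integers. If $x^\sigma,y^\sigma,z^\sigma$ are positive, then \eqref{eq_T} shows that the $T_i^\sigma$ are the matrices attached to a real solution of \eqref{eq_cubic} with $s^\sigma$ in place of $s$. So Lemma~\ref{lem_rot} applies to them.

(i) Let $\sigma\neq\mathrm{id}$. By \eqref{eq_arith} and Lemma~\ref{lem_rot}, the conjugate representation has $t=\vartheta_\sigma<1$. Theorem~\ref{thm_quote} gives the map $\varphi$ and the exponent.

(ii) Let $\sigma\ne\mathrm{id}$. By Lemma~\ref{lem_nec}(ii), $x^\sigma,y^\sigma,z^\sigma$ are positive. By Lemma~\ref{lem_rot} it remains to exclude that they all exceed $4$. Suppose that they do. Then $\lambda_\sigma=(2-\vartheta_\sigma)/(2-\frac1e)$. Since $\lambda_\sigma<1$, we have $s^\sigma\ne s$. This settles the case in which $s$ is rational, that is, $e\le3$.

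So let $K$ be quadratic and $s$ irrational. Then $e=4,5,6$ and $D=8,5,12$ respectively. In each case $\OD=\ZZ[s]$ and $s^\sigma=s+\sqrt D$. Lemma~\ref{lem_nec}(i) gives
\begin{equation}\label{eq_dom}
4<x^\sigma<x,\qquad4<y^\sigma<y,\qquad4<z^\sigma<z .
\end{equation}
Choose the solution for $\Delta$ which minimizes $X+Y+Z$. After a permutation, $X\le Y\le Z\le XY/2$. The left side of \eqref{eq_cubic} decreases in $Z$ on this range. Replacing $Z$ by $Y$ therefore gives the first of the following inequalities, and the conjugate of \eqref{eq_id} gives the second:
\begin{equation}\label{eq_two}
y\le\frac{x-s}{X-2},\qquad(x^\sigma-4)(y^\sigma-4)\ge4(4-s^\sigma).
\end{equation}
The first inequality and $x\le y$ imply $x<9$. The only $\xi\in\OD$ with $4<\xi^\sigma<\xi<9$ are $8-s$, $9-s$ and, if $e=5$, also $7-s$. We consider these in turn.
\begin{itemize}
\item If $x=7-s$ and $e=5$, then \eqref{eq_two} gives $y<11$ and $y^\sigma>18$. This contradicts \eqref{eq_dom}.
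\item If $x=8-s$, then \eqref{eq_two} gives $y<10$ and $y^\sigma\ge8$. This contradicts $y\ge y^\sigma+\sqrt D$.
\item If $x=9-s$, then \eqref{eq_two} gives $y<9$, so $y=x$. Equation \eqref{eq_cubic} now has the roots $Z=3$ and $Z=x-3$, and $Z\le x/2$ forces $Z=3$. Then $z^\sigma=z$, which contradicts \eqref{eq_dom}.\qedhere
\end{itemize}
\end{proof}

\begin{cor}
The conjugacy classes of lattices of signature $(0;e,\infty,\infty,\infty)$ with quadratic invariant trace field and a modular embedding correspond bijectively to the arithmetic groups of signature $(1;e)$ over quadratic fields. They satisfy $e\le6$, and their exponents for $e=2,3,4,5,6$ are $\frac13,\frac15,\frac37,\frac13,\frac5{11}$.
\end{cor}

The Veech groups $\SL(L^1_{13})$ and $\SL(L^1_{17})$ of \cite[\S5.1]{Wei} have signature $(0;2,\infty,\infty,\infty)$. So their duals are cocompact arithmetic groups, and the corollary recovers their exponent $\frac13$.

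\section{Kobayashi Curves Revisited}\label{sec_rev}

It remains to compare our curves with the known ones. Since twists preserve $\lambda_2$, it suffices to compare exponents. We start with triangle groups.

\begin{lem}\label{lem_tri}
A triangle group with a cusp and quadratic invariant trace field has $\lambda_2\in\{\frac17,\frac15,\frac14,\frac13,\frac12\}$.
\end{lem}

\begin{proof}
The invariant trace field of the triangle group $(m,n,\infty)$ is generated by $\cos\frac{2\pi}m$, $\cos\frac{2\pi}n$ and $\cos\frac\pi m\cos\frac\pi n$. It is quadratic for the sixteen pairs below. The conjugate triangle has angles $\pi\theta_1,\pi\theta_2,0$, where $\theta_1+\theta_2<1$ and the $\theta_i$ are determined by conjugating these three numbers. The exponent is the ratio $(1-\theta_1-\theta_2)/(1-\frac1m-\frac1n)$ of the areas \cite{CW}. This gives
\begin{align*}
\tfrac12&\ \text{ for }(2,10),(5,\infty),(10,10);\\
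\tfrac13&\ \text{ for }(2,5),(2,8),(3,6),(4,\infty),(5,5),(8,8);\\
\tfrac14&\ \text{ for }(4,12);\\
\tfrac15&\ \text{ for }(2,12),(3,4),(6,\infty),(12,12);\\
\tfrac17&\ \text{ for }(3,5),(4,6).\qedhere
\end{align*}
\end{proof}

For the two families of \cite{MMW,EMMW} we use a standard degree estimate; compare \cite{YZ}. Let $(X,\omega)$ generate a Teichm\"uller curve with quadratic trace field, and let $\omega'$ be the eigenform for the conjugate embedding \cite{Mol06}.

\begin{lem}\label{lem_zero}
Suppose that at some point of the curve, $\omega'$ does not vanish at a zero of $\omega$ of order $m$. Then $\lambda_2\le1/(m+1)$.
\end{lem}

\begin{proof}
Pass to a finite cover of the curve and let $f:\mathcal X\to\overline C$ be the stable family. Let $L_1$ and $L_2$ be the line bundles spanned by $\omega$ and $\omega'$, so that $\lambda_2=\deg L_2/\deg L_1$. The zeros of $\omega$ form disjoint sections $S_i$ which avoid the nodes, and $\omega_{\mathcal X/\overline C}=f^*L_1\otimes\mathcal O(\sum m_iS_i)$. By adjunction, $\omega_{\mathcal X/\overline C}$ has degree $\deg L_1/(m_i+1)$ on $S_i$. Evaluating $\omega'$ along the given zero is a nonzero map from $L_2$ to this line bundle.
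\end{proof}

\begin{thm}\label{thm_compare}
The curves with $\lambda_2=\frac37$ and $\lambda_2=\frac5{11}$ are neither twisted diagonals nor twists of any Teichm\"uller curve on the list in the introduction. None of the five curves in Theorem~\ref{thm_five} is a twist of a Weierstrass curve or of a curve uniformized by a triangle group.
\end{thm}

\begin{proof}
Twisted diagonals have exponent $1$. Weierstrass curves have exponent $\frac13$, $\frac15$ or $\frac17$ \cite{Bai,Wei}. Together with Lemma~\ref{lem_tri} this proves the second statement. For the first, it remains to show that the two families of \cite{MMW,EMMW} have no exponent strictly between $\frac13$ and $\frac12$.

These families lie in the orbit closures of the unfoldings of the quadrilaterals with angles proportional to $(1,1,1,9)$ and $(1,1,2,8)$. The unfoldings are cyclic covers of the sphere of degree six and genus four. The deck transformation of order two persists on the orbit closure as an involution $J$ with $J^*\omega=-\omega$. By Galois conjugation, also $J^*\omega'=-\omega'$. The function $\omega'/\omega$ is not constant, so it has a pole at some zero of $\omega$.

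In the first family, $\omega$ has three double zeros, and $J$ fixes each of them. An anti-invariant form vanishes to even order at a fixed point of $J$. So $\omega'$ does not vanish at one of the zeros, and $\lambda_2\le\frac13$ by Lemma~\ref{lem_zero}.

In the second family, $\omega$ has two triple zeros, which $J$ exchanges, and $X/J$ has genus two. The function $\omega'/\omega$ descends to $X/J$ with a single pole $Q$, of order $2$ or $3$. If the order is $3$, then $\lambda_2\le\frac14$ by Lemma~\ref{lem_zero}.

If the order is $2$, then $Q$ is a Weierstrass point. Write $X/J$ as $\eta^2=h(\xi)$ with $\deg h=5$ and $Q$ at infinity. The square $\omega^2$ descends to a quadratic differential with divisor $6Q-Q_1-Q_2$, where $Q_1\neq Q_2$. Hence $Q_1+Q_2$ is a canonical divisor, and the differential is a multiple of $d\xi^2/((\xi-\xi_0)h(\xi))$ with $h(\xi_0)\ne0$. So $(X,\omega)$ covers a surface of genus two with two simple zeros. Therefore $\lambda_2=\frac12$ by \cite[Theorem~15.1]{Bai}.
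\end{proof}

\begin{thebibliography}{EMMW}
\small
\bibitem[Bai]{Bai} M.~Bainbridge, Euler characteristics of Teichm\"uller curves in genus two, \emph{Geom. Topol.} 11 (2007).
\bibitem[BIW]{BIW} M.~Burger, A.~Iozzi, A.~Wienhard, Surface group representations with maximal Toledo invariant, \emph{Ann. of Math.} 172 (2010).
\bibitem[BM]{BM} I.~Bouw, M.~M\"oller, Teichm\"uller curves, triangle groups, and Lyapunov exponents, \emph{Ann. of Math.} 172 (2010).
\bibitem[CC]{CC} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Transcendental methods and theta-functions, \emph{Proc. Sympos. Pure Math.} 49 (1989).
\bibitem[CW]{CW} P.~Cohen, J.~Wolfart, Modular embeddings for some non-arithmetic Fuchsian groups, \emph{Acta Arith.} 56 (1990).
\bibitem[DT]{DT} B.~Deroin, N.~Tholozan, Supra-maximal representations from fundamental groups of punctured spheres to $\PSL(2,\RR)$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019); arXiv:1604.00330.
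\bibitem[EG]{EG} A.~Eremenko, A.~Gabrielov, Circular pentagons and real solutions of Painlev\'e VI equations, \emph{Comm. Math. Phys.} 355 (2017).
\bibitem[EMMW]{EMMW} A.~Eskin, C.~McMullen, R.~Mukamel, A.~Wright, Billiards, quadrilaterals and moduli spaces, \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem[McM03]{McM03} C.~McMullen, Billiards and Teichm\"uller curves on Hilbert modular surfaces, \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem[McM23]{McM23} C.~McMullen, Billiards and Teichm\"uller curves, \emph{Bull. Amer. Math. Soc.} 60 (2023).
\bibitem[MMW]{MMW} C.~McMullen, R.~Mukamel, A.~Wright, Cubic curves and totally geodesic subvarieties of moduli space, \emph{Ann. of Math.} 185 (2017).
\bibitem[M\"ol]{Mol06} M.~M\"oller, Variations of Hodge structures of a Teichm\"uller curve, \emph{J. Amer. Math. Soc.} 19 (2006).
\bibitem[MR]{MR} C.~Maclachlan, A.~Reid, \emph{The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.
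\bibitem[MT]{MT} M.~M\"oller, D.~Torres-Teigell, Euler characteristics of Gothic Teichm\"uller curves, \emph{Geom. Topol.} 24 (2020).
\bibitem[MZ]{MZ} M.~M\"oller, D.~Zagier, Modular embeddings of Teichm\"uller curves, \emph{Compos. Math.} 152 (2016); arXiv:1503.05690.
\bibitem[Pom]{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[Rei]{Rei} S.~Reiter, Halphen's transform and middle convolution, preprint (2009).
\bibitem[Ric]{Ric} S.~Ricker, Symmetric Fuchsian quadrilateral groups and modular embeddings, \emph{Q. J. Math.} 53 (2002).
\bibitem[Sto]{Sto} M.~Stover, Cocompact Fuchsian groups with a modular embedding, arXiv:2503.12656.
\bibitem[SW]{SW} P.~Schmutz Schaller, J.~Wolfart, Semi-arithmetic Fuchsian groups and modular embeddings, \emph{J. London Math. Soc.} 61 (2000).
\bibitem[Tak]{Tak} K.~Takeuchi, Arithmetic Fuchsian groups with signature $(1;e)$, \emph{J. Math. Soc. Japan} 35 (1983).
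\bibitem[Wei]{Wei} C.~Wei\ss, \emph{Twisted Teichm\"uller Curves}, arXiv:1208.1895.
\bibitem[YZ]{YZ} F.~Yu, K.~Zuo, Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents, \emph{J. Mod. Dyn.} 7 (2013).
\end{thebibliography}

\end{document}
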